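\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\Omega}
\newcommand{\sol}{\mathcal{U}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\hdiv}{L^2_{\Div}(\dom)}
\newcommand{\V}{H^1_{\Div}(\dom)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bo}{\boldsymbol{\omega}}
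\newcommand{\tm}{\widetilde{\bm}_n}
\newcommand{\tH}{\widetilde{\bh}_n}
\newcommand{\tw}{\widetilde{\bw}_n}
\newcommand{\tS}{\widetilde{\bS}_n}
\newcommand{\tO}{\widetilde{\bo}_n}
\newcommand{\tf}{\widetilde{\bff}_n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PG}{\mathbb{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[Ferrofluids without spin viscosity]{On ferrofluids without spin viscosity: Global weak solutions to the Rosensweig system and convergence to the Shliomis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article proves that the Rosensweig equations for ferrofluids have global weak solutions, for all data of finite energy, when neither the magnetization nor the spin diffuses. The existence theorem of Nochetto, Trivisa and Weber requires a positive spin viscosity. Here the spin viscosity and the moment of inertia may both vanish, the domain is only Lipschitz, and the magnetization law may be nonlinear. In addition, weak solutions are shown to converge along subsequences as these coefficients tend to zero. This yields global weak solutions of the Shliomis model without magnetic diffusion in two and three dimensions. The proof rests on a reverse H\"older inequality for the Young measure of the magnetization, which holds along almost every particle path.
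\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A ferrofluid is a suspension of magnetic nanoparticles in a liquid. Magnets can move it or hold it in place, which explains its use in seals, dampers and loudspeakers \cite{Ros}. The particles can rotate relative to the liquid, and their magnetic moments turn with them. Rosensweig's model describes this rotation by a spin field with its own balance law.

The moment of inertia and the spin viscosity in that balance law scale with the square of a microscopic length, and in applications they are often set to zero. Dropping both gives the other standard model of the subject, due to Shliomis \cite{Shl}. The existence theory for large data, on the other hand, has relied on diffusion of the magnetization or of the spin. The purpose of this article is to do without either.

\subsection{Governing Equations}
Let $\dom\subset\R^d$, $d=2,3$, let $T>0$ be arbitrary, and put $Q=(0,T)\times\dom$. The Rosensweig system for the velocity $\bu$, the pressure $p$, the spin $\bw$, the magnetization $\bm$ and the magnetic field $\bh$ reads
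\begin{subequations}\label{eq:R}
\begin{align}
\bu_t+(\bu\cdot\nabla)\bu-(\nu+\nu_r)\Delta\bu+\nabla p&=2\nu_r\Curl\bw+\mu_0(\bm\cdot\nabla)\bh,\qquad \Div\bu=0,\label{eq:Ru}\\
j\big(\bw_t+(\bu\cdot\nabla)\bw\big)-c_1\Delta\bw-c_2\nabla\Div\bw&=2\nu_r(\Curl\bu-2\bw)+\mu_0\,\bm\times\bh,\label{eq:Rw}\\
\bm_t+(\bu\cdot\nabla)\bm&=\bw\times\bm-\frac1\tau\big(\bm-\M(\bh)\big),\label{eq:Rm}\\
\bh=\nabla\varphi,\qquad \Div(\bm+\bh)&=0.\label{eq:Rh}
\end{align}
\end{subequations}
Here $j$ is the moment of inertia, $c_1,c_2$ are the spin viscosities, and $\M(\bh)$ is the equilibrium magnetization. If $d=2$, then $\bu,\bm,\bh$ lie in the plane, $\bw$ is normal to it, and nothing depends on $x_3$. We make the following hypotheses.
\begin{itemize}
\item[(H1)] $\dom$ is a bounded Lipschitz domain, and $\nu,\nu_r,\mu_0,\kappa_0,\tau>0$.
\item[(H2)] $\M:\R^d\to\R^d$ is Lipschitz with constant $\kappa_0$, and $\M(0)=0$.
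\item[(H3)] The applied field satisfies $\bh_a\in W^{1,1}(0,T;L^2(\dom))$ and $\Div\bh_a=0$.
\end{itemize}
Hypothesis (H2) covers the linear law $\M(\bh)=\kappa_0\bh$ and the Langevin law $\M(\bh)=m_s\big(\coth(\alpha|\bh|)-(\alpha|\bh|)^{-1}\big)\bh/|\bh|$.

\medskip\noindent
{\it Initial and Boundary Conditions.}
We prescribe $(\bu,j\bw,\bm)|_{t=0}=(\bu_0,j\bw_0,\bm_0)$, where
\begin{equation}\label{eq:init}
\bu_0\in\hdiv,\qquad \bw_0,\bm_0\in L^2(\dom).
\end{equation}
On $\partial\dom$, with outer normal $\mathbf n$, we require
\begin{equation}\label{eq:bc}
\bu=0,\qquad (\bm+\bh-\bh_a)\cdot\mathbf n=0,\qquad\text{and}\quad \bw=0\ \text{ if } c_1>0.
\end{equation}

With an extra term $-\sigma\Delta\bm$, $\sigma>0$, in \eqref{eq:Rm}, global weak solutions were constructed by Amirat, Hamdache and Murat \cite{AHM}; see \cite{Scr,DS} for the planar theory of that system. Without this term, strong solutions exist for a short time \cite{AH10}. The result closest to ours is due to Nochetto, Trivisa and Weber \cite{NTW}. They obtained global weak solutions of \eqref{eq:R} for $j=1$ and the linear law in smooth simply connected domains. Their solution class and their proof require $c_1>0$. An extension to weakly conducting ferrofluids is given in \cite{NR}. We know of no global result for large data with $c_1=\sigma=0$, and our main theorem provides one.

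\begin{theorem}[Global Existence]\label{thm:main}
Assume \textup{(H1)--(H3)} and \eqref{eq:init}. Let $j\ge0$, and let either $c_1=c_2=0$, or $c_1>0$ and $c_2\ge0$. Then \eqref{eq:R}, \eqref{eq:bc} has a weak solution $\sol=(\bu,\bw,\bm,\bh)$ on $[0,T]$ in the sense of Definition~\ref{def:weak}. It satisfies $\bm,\bh\in C([0,T];L^2(\dom))$ and, for every $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\int_\dom E(\sol)(t)\,dx+\int_0^t\!\!\int_\dom D(\sol)\,dx\,ds\le\int_\dom E(\sol)(0)\,dx+\mu_0\int_0^t\!\!\int_\dom\partial_t\bh_a\cdot\bh\,dx\,ds,
\end{equation}
where
\begin{align*}
E(\sol)&=\frac12\Big(|\bu|^2+j|\bw|^2+\frac{\mu_0}{\kappa_0}|\bm|^2+\mu_0|\bh|^2\Big),\\
D(\sol)&=\nu|\nabla\bu|^2+c_1|\nabla\bw|^2+c_2|\Div\bw|^2+\nu_r|\Curl\bu-2\bw|^2+\frac{\mu_0}{\tau\kappa_0}\big(\bm-\M(\bh)\big)\cdot(\bm-\kappa_0\bh).
\end{align*}
\end{theorem}

\begin{remark}
For $j=1$, $c_1>0$ and the linear law, the notion of solution and the energy inequality are those of \cite{NTW}. For a nonlinear law the last term of $D$ need not have a sign, but it is bounded in modulus by a multiple of $E$.
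\end{remark}

\begin{remark}
In two dimensions $\Div\bw=0$, so all $j,c_1,c_2\ge0$ are covered. In three dimensions we do not treat the case $c_1=0<c_2$. Uniqueness is not asserted.
\end{remark}

The obstacle is the product $\bw\times\bm$. In \cite{NTW} the spin is bounded in $L^2(0,T;H^1(\dom))$, so this product passes to the weak limit. Compactness of $\bm$ then follows by comparing the $L^2$ balances of the approximations and of the limit. When $c_1=0$, both factors may oscillate. Oscillations of $\bm$ enter the magnetic stress $\bS=\bh\otimes(\bm+\bh)$, which excites oscillations of $\Curl\bu$ and $\bw$, and these in turn rotate $\bm$.

Lions and Masmoudi \cite{LM} met a similar loop in the corotational Oldroyd model; see also \cite{Mas}. We adopt their strategy, which is to bound the oscillation of the velocity gradient pointwise by that of the stress and to apply Gr\"onwall's inequality along the DiPerna--Lions flow. In \cite{LM} the stress is the transported unknown itself, so the estimate closes at the level of variances. Here the stress is quadratic and nonlocal in $\bm$, and it is only integrable. Its variance involves fourth moments of $\bm$, which the energy does not control.

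The new ingredient is Lemma~\ref{lem:key}. Along almost every particle path, the fourth moment of the oscillation of $\bm$ is bounded \emph{linearly} by the running maximum of its variance. The reason is that rotation preserves $|\bm|$. Hence $|\bm|$ can exceed the largest value of its weak limit on the path only through the action of $\bh$, and the oscillations of $\bh$ are controlled by those of $\bm$ at the same point.

\subsection{Vanishing spin viscosity and the Shliomis model}
Theorem~\ref{thm:main} is deduced from a stability result that allows the coefficients of \eqref{eq:Rw} to degenerate.

\begin{theorem}\label{thm:limit}
Assume \textup{(H1)--(H3)}. Let $(j_n,c_{1,n},c_{2,n})\to(j,c_1,c_2)$ be nonnegative, with $c_{2,n}\le\Lambda c_{1,n}$ for some constant $\Lambda$. Let $\sol_n=(\bu_n,\bw_n,\bm_n,\bh_n)$ be any weak solutions with these coefficients, whose data $(\bu_{0,n},\bw_{0,n},\bm_{0,n})$ satisfy \eqref{eq:init} and converge in $L^2(\dom)$. Then, along a subsequence,
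\[
\bu_n\to\bu\ \text{ and }\ \bw_n\weak\bw\ \text{ in }L^2(Q),\qquad(\bm_n,\bh_n)\to(\bm,\bh)\ \text{ in }C([0,T];L^2(\dom)),
\]
and $(\bu,\bw,\bm,\bh)$ is a weak solution with the limiting coefficients and data. If $c_1=0$, then also $\bw_n\to\bw$ and $\Curl\bu_n\to\Curl\bu$ in $L^q(Q)$ for all $1\le q<2$.
\end{theorem}

When $j=c_1=c_2=0$, equation \eqref{eq:Rw} can be solved for $\bw$. With $\beta=\mu_0/(4\nu_r)$ one arrives at the Shliomis system
\begin{equation}\label{eq:S}
\begin{aligned}
\bu_t+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p&=\mu_0(\bm\cdot\nabla)\bh+\frac{\mu_0}2\Curl(\bm\times\bh),\qquad\Div\bu=0,\\
\bm_t+(\bu\cdot\nabla)\bm&=\frac12\Curl\bu\times\bm-\beta\,\bm\times(\bm\times\bh)-\frac1\tau\big(\bm-\M(\bh)\big),
\end{aligned}
\end{equation}
supplemented by \eqref{eq:Rh} and the first two conditions in \eqref{eq:bc}. Amirat and Hamdache proved that it has global weak solutions if $-\sigma\Delta\bm$ is added \cite{AH08}, and local strong solutions if it is not \cite{AH09}. Benavides and Nochetto \cite{BN} recently derived error estimates for sufficiently regular solutions of \eqref{eq:S}, and they review what is known about it. To our knowledge, global existence for large data has remained open.

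\begin{theorem}\label{thm:shliomis}
Assume \textup{(H1)--(H3)} and \eqref{eq:init}. For every $\beta\ge0$, system \eqref{eq:S} has a weak solution on $[0,T]$ in the sense of Definition~\ref{def:shl}, with $\bm,\bh\in C([0,T];L^2(\dom))$. If $j=c_1=c_2=0$ in Theorem~\ref{thm:limit}, then the limit $(\bu,\bm,\bh)$ is such a solution with $\beta=\mu_0/(4\nu_r)$.
\end{theorem}

\subsection{Outline of this article.}
Section~\ref{S2} contains the definition of weak solutions and the tools we need. Theorems~\ref{thm:main} and~\ref{thm:limit} are proved in Section~\ref{S3}, and Theorem~\ref{thm:shliomis} in Section~\ref{S4}. Appendix~\ref{A} proves two pointwise inequalities for Young measures. Appendix~\ref{B} constructs the approximating solutions.

\section{Preliminaries}\label{S2}
The norm and inner product of $L^2(\dom)$ are $\norm{\cdot}$ and $(\cdot,\cdot)$. The spaces $\hdiv$ and $\V$ are the closures of the solenoidal fields of class $C_c^\infty(\dom)$ in $L^2$ and in $H^1_0$. We write $C_w$ for the space of weakly continuous maps $[0,T]\to L^2(\dom)$. Convergence in $C_w$ means uniform convergence of $(v_n(t),\psi)$ for each $\psi\in L^2(\dom)$; it implies convergence in $C([0,T];H^{-1}(\dom))$. Functions on $\dom$ are extended by zero when necessary.

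Let $\PG$ be the orthogonal projection of $L^2(\dom)$ onto $\nabla H^1(\dom)$. Its counterpart $\PG_0=\nabla\Delta^{-1}\Div$ on $\R^d$ is bounded on $L^p$ for $1<p<\infty$. We put $D_t=\partial_t+\bu\cdot\nabla$, and say that $D_tf=g$ with datum $f_0$ if
\[
\int_Q(fD_t\phi+g\phi)+\int_\dom f_0\,\phi(0)=0\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\dom).
\]
We also use the abbreviations
\[
\bo=\Curl\bu,\qquad\bff=2\nu_r(\bo-2\bw)+\mu_0\,\bm\times\bh,\qquad S_{ik}=h_i(m_k+h_k),
\]
with $(\nabla\psi)_{ik}=\partial_k\psi_i$ and $(\Div\bS)_i=\sum_k\partial_kS_{ik}$. Note that $\bm\times\bh=(\bm+\bh)\times\bh$ is a linear function of $\bS$. As in \cite[Section~2.1]{NTW}, the Kelvin force is interpreted through the identity
\begin{equation}\label{eq:kelvin}
(\bm\cdot\nabla)\bh=\Div\bS-\tfrac12\nabla|\bh|^2,
\end{equation}
which follows from \eqref{eq:Rh} when $\bm$ and $\bh$ are locally in $H^1$.

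\begin{definition}[Weak solution of the Rosensweig model]\label{def:weak}
We call $\sol=(\bu,\bw,\bm,\bh)$ a weak solution if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\bu\in C_w\cap L^2(0,T;\V)$, $\bw\in L^2(Q)$, $j\bw\in C_w$, and $c_1\bw\in L^2(0,T;H^1_0(\dom))$.
\item $(\bm,\bh)$ solves the \emph{magnetic subsystem} driven by $(\bu,\bw)$. This means that $\bm\in C_w$, $\bh=\PG(\bh_a-\bm)$, and $D_t\bm=\bw\times\bm-\tau^{-1}(\bm-\M(\bh))$ with datum $\bm_0$.
\item For all $\psi_1,\psi_2\in C_c^\infty([0,T)\times\dom)$ with $\Div\psi_1=0$,
\begin{align}
\int_Q\big[\bu\cdot D_t\psi_1-(\nu+\nu_r)\nabla\bu:\nabla\psi_1+2\nu_r\bw\cdot\Curl\psi_1-\mu_0\bS:\nabla\psi_1\big]+(\bu_0,\psi_1(0))&=0,\label{eq:weaku}\\
\int_Q\big[j\bw\cdot D_t\psi_2-c_1\nabla\bw:\nabla\psi_2-c_2\Div\bw\,\Div\psi_2+\bff\cdot\psi_2\big]+j(\bw_0,\psi_2(0))&=0.\label{eq:weakw}
\end{align}
\item Inequality \eqref{eq:energy} holds for every $t\in[0,T]$.
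\end{enumerate}
Terms whose coefficient vanishes are omitted.
\end{definition}

\subsection{Auxiliary results}
Let $\bu\in L^2(0,T;\V)$. By the theory of DiPerna and Lions \cite[Section~III]{DL}, the zero extension of $\bu$ has a flow $X$ with the following properties. For a.e.\ $x$, the path $X(\cdot,x)$ is absolutely continuous and solves $\dot X=\bu(t,X)$, $X(0,x)=x$. Each map $X(t,\cdot)$ is a.e.\ invertible and preserves Lebesgue measure. For $\zeta\in L^\infty(\R^d)$, the function $\zeta\circ X(t,\cdot)^{-1}$ is the unique bounded solution of $D_t\psi=0$, $\psi(0)=\zeta$, on $\R^d$.

Since $D_t\mathbf 1_\dom=0$, the flow preserves $\dom$ up to null sets. Therefore
\[
f\mapsto f^\sharp,\qquad f^\sharp(t,x)=f(t,X(t,x)),
\]
is an isometry of each $L^p(Q)$ and preserves null sets. The next lemma is a variant of the results of \cite{DL} that tolerates a small error.

\begin{lemma}\label{lem:flow}
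Let $f\in L^2(Q)$, $g\in L^1(Q)$ and $f_0\in L^1(\dom)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that, for some $\varrho\ge0$ and all $\phi\in C_c^\infty([0,T)\times\dom)$ with $0\le\phi\le1$,
\begin{equation}\label{eq:subsol}
-\int_QfD_t\phi-\int_\dom f_0\,\phi(0)\le\int_Qg\phi+\varrho .
\end{equation}
Then $\int_\dom\big(f^\sharp(t)-f_0-\int_0^tg^\sharp\,ds\big)_+dx\le\varrho$ for a.e.\ $t$.
\item $D_tf=g$ with datum $f_0$ if and only if $f^\sharp(t)=f_0+\int_0^tg^\sharp\,ds$ a.e.\ in $Q$. If moreover $f\in C_w$, this identity holds a.e.\ in $\dom$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0\le\zeta\le\mathbf 1_\dom$ be measurable, let $\psi(t)=\zeta\circ X(t,\cdot)^{-1}$, and let $\psi^\eps=\psi*\rho_\eps$ be its mollification in $x$. Then
\[
D_t\psi^\eps(t,x)=\int\psi(t,x-z)\big(\bu(t,x)-\bu(t,x-z)\big)\cdot\nabla\rho_\eps(z)\,dz .
\]
The $L^2(Q)$ norm of the right side is at most $C\norm{\nabla\bu}_{L^2(Q)}$, and it tends to zero if $\bu$ is smooth and solenoidal. By density, $D_t\psi^\eps\to0$ in $L^2(Q)$.

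Choose $\chi_\delta\in C_c^\infty(\dom)$ with values in $[0,1]$ and $|\nabla\chi_\delta|\le C/\delta$, equal to one at distance at least $\delta$ from $\partial\dom$. Hardy's inequality gives $\bu/\operatorname{dist}(\cdot,\partial\dom)\in L^2(Q)$, so $\int_Q|f||\bu||\nabla\chi_\delta|\to0$ as $\delta\to0$. Let $\eta\in C_c^\infty([0,T))$ satisfy $0\le\eta\le1=\eta(0)$. Since $\psi^\eps\in H^1(0,T;C^1(\overline\dom))$, smoothing in time shows that $\phi=\eta\chi_\delta\psi^\eps$ is admissible in \eqref{eq:subsol}. We let $\delta\to0$, then $\eps\to0$, and change variables:
\[
\int_\dom\zeta\Big(-\int_0^T\eta'f^\sharp\,ds-f_0-\int_0^T\eta g^\sharp\,ds\Big)dx\le\varrho .
\]
At a Lebesgue point $t$ of $f^\sharp\in L^1(0,T;L^1(\dom))$ we let $\eta\to\mathbf 1_{[0,t]}$. The supremum over $\zeta$ gives (a).

(b) For the direct implication apply (a) to $\pm f$ with $\varrho=0$. For the converse integrate $\frac d{dt}(f^\sharp\phi^\sharp)=(g\phi+fD_t\phi)^\sharp$ over $Q$. If $f\in C_w$, multiply the identity by $\phi(X(t,x))$ with $\phi\in C_c(\dom)$ and integrate in $x$. Both sides are then continuous in $t$, which proves the last claim.
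\end{proof}

Whenever a function $f^\sharp$ is given by such an integral, we use its representative that is absolutely continuous in $t$.

To measure concentration, we set $N_\delta(f)=\sup\{\norm{f}_{L^2(A)}:A\subset\dom,\ |A|\le\delta\}$. For a bounded sequence in $L^2(\dom)$ we define $\ell(f_n)=\lim_{\delta\to0}\sup_nN_\delta(f_n)$.

\begin{lemma}\label{lem:conc}
Every bounded sequence in $L^2(\dom)$ satisfies $\ell(\PG f_n)\le\ell(f_n)$.
\end{lemma}

\begin{proof}
We first show that $\vartheta(\delta):=\sup\{N_\delta(\PG f):\norm{f}_{L^\infty}\le1\}$ tends to zero with $\delta$. As $\PG$ is self-adjoint, it suffices to prove that $\PG g_k\to0$ in $L^1(\dom)$ whenever $\norm{g_k}\le1$ and $|\{g_k\ne0\}|\to0$. Such a sequence tends to zero weakly in $L^2$ and strongly in $L^{3/2}$, so $\PG_0g_k\to0$ in $L^{3/2}$. The field $\PG g_k-\PG_0g_k$ is a solenoidal gradient in $\dom$, hence harmonic, and it tends to zero weakly in $L^2(\dom)$. By the mean value property it tends to zero pointwise, and by Vitali's theorem in $L^1(\dom)$.

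Now let $\norm{f_n}\le R$. Splitting $f_n$ at the level $|f_n|=K$ gives $N_\delta(\PG f_n)\le K\vartheta(\delta)+N_{R^2/K^2}(f_n)$. Take the supremum over $n$, let $\delta\to0$, and then let $K\to\infty$.
\end{proof}

Oscillations will be described by Young measures \cite{Ball,Ped}. A bounded sequence $Z_n$ in $L^1(Q;\R^N)$ has a subsequence that generates a measurable family of probability measures $\mathsf Y_{t,x}$ on $\R^N$. If $f_n=F(t,x,Z_n)$ with a Carath\'eodory function $F$, we write
\[
\av{f_n}(t,x)=\int F(t,x,z)\,d\mathsf Y_{t,x}(z),\qquad\widetilde f_n=f_n-\av{f_n}.
\]
Thus $n$ is a dummy index inside the brackets, and $\av{\cdot}$ is an expectation at each point. The fundamental theorem on Young measures states that $f_n\weak\av{f_n}$ in $L^1(Q)$ if $f_n$ is equi-integrable, and that $\int_Q\av{f_n}\le\liminf\int_Qf_n$ if $F\ge0$. In particular, $\av{|f_n-f|^2}=0$ a.e.\ if and only if $f_n\to f$ in measure.

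The following two lemmas turn Calder\'on--Zygmund estimates into pointwise inequalities. All sequences in them are functions of $Z_n$ as above, and the moments are allowed to be infinite. Localization of this kind is familiar for Young measures under differential constraints \cite{FM}; the versions we need are proved in Appendix~\ref{A}. For $\eps>0$ let
\[
\Psi_\eps(s)=\frac{s^4}{1+\eps s^2},\qquad s\ge0.
\]
The function $\Psi_\eps(s)/s$ is increasing, $0\le\Psi_\eps'(s)\le4\Psi_\eps(s)/s$, and $4s^3\le2s^2+2s^4$. Consequently
\begin{equation}\label{eq:Psi}
\Psi_\eps(2s)\le16\Psi_\eps(s),\qquad\Psi_\eps'(s)\,r\le4\Psi_\eps(s)+4\Psi_\eps(r),\qquad\Psi_\eps'(s)\le2s^2+2\Psi_\eps(s).
\end{equation}

\begin{lemma}\label{lem:ell}
Let $v_n,F_n\to0$ in $C_w$, let $|F_n|^2$ be equi-integrable on $Q$, and let $-\Delta v_n=\nabla\Div F_n$ in $Q$. Then, a.e.\ in $Q$,
\[
\av{\Psi(|v_n|)}\le C\av{\Psi(|F_n|)}\qquad\text{for }\Psi(s)=s^2,\ \Psi=\Psi_\eps\text{ and }\Psi(s)=s^4,
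\]
where $C$ depends only on $d$.
\end{lemma}

\begin{lemma}\label{lem:par}
Let $a>0$ and $0<\gamma<1$. Let $v_n,F_n,G_n\weak0$ in $L^1(Q)$ satisfy
\[
\partial_tv_n-a\Delta v_n=\Curl\Curl F_n+\Curl\Div G_n\qquad\text{in }\mathcal D'(Q).
\]
Then $a^2\av{|v_n|^2}\le\gamma^{-1}\av{|F_n|^2}+(1-\gamma)^{-1}\av{|G_n|^2}$ a.e.\ in $Q$.
\end{lemma}

\section{Existence of global weak solutions}\label{S3}
We approximate \eqref{eq:R} by the same system with the coefficients
\begin{equation}\label{eq:approx}
j_n=j+1/n,\qquad c_{1,n}=c_1+1/n,\qquad c_{2,n}=c_2 .
\end{equation}
These problems have weak solutions by Proposition~\ref{prop:galerkin}, which extends the theorem of \cite{NTW} to the hypotheses (H1)--(H3). The main task is to pass to the limit. We do so for an arbitrary sequence $\sol_n$ as in Theorem~\ref{thm:limit}, and we do not relabel subsequences.

\subsection{Energy inequality}\label{ss:energy}
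The last term of $D$ is at least $-CE$. Hence \eqref{eq:energy} and Gr\"onwall's inequality give
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\big(\norm{\bu_n}^2+j_n\norm{\bw_n}^2+\norm{\bm_n}^2+\norm{\bh_n}^2\big)+\int_0^T\big(\norm{\nabla\bu_n}^2+\norm{\bw_n}^2+c_{1,n}\norm{\nabla\bw_n}^2\big)dt\le C.
\end{equation}
The bound for $\bw_n$ in $L^2(Q)$ comes from the term $\nu_r|\Curl\bu_n-2\bw_n|^2$.

Fix $\psi\in C_c^\infty(\dom)$. By the equations, the time derivatives of $(j_n\bw_n,\psi)$ and $(\bm_n,\psi)$ are bounded in $L^2(0,T)$. So is that of $(\bu_n,\psi)$ if $\Div\psi=0$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\bu_n,j_n\bw_n,\bm_n,\bh_n)$ converges in $C_w$. The inequality $\norm{v}^2\le C\norm{\nabla v}\,\norm{v}_{H^{-1}}$ on $H^1_0(\dom)$ then shows that $\bu_n$ converges in $L^2(Q)$. We are thus in the following situation:
\begin{equation}\label{eq:sit}
\left\{\begin{aligned}
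&\bu_n\weak\bu\text{ in }L^2(0,T;\V),\qquad\bu_n\to\bu\text{ and }\bw_n\weak\bw\text{ in }L^2(Q),\\
&(\bm_n,\bh_n)\text{ solves the magnetic subsystem driven by }(\bu_n,\bw_n)\text{ with datum }\bm_{0,n},\\
&\bm_{0,n}\to\bm_0\text{ in }L^2(\dom),\qquad(\bm_n,\bh_n)\to(\bm,\bh)\text{ in }C_w,\\
&Z_n=(\bu_n,\bo_n,\bw_n,\bm_n,\bh_n)\text{ generates a Young measure.}
\end{aligned}\right.
\end{equation}
In particular $\bh=\PG(\bh_a-\bm)$. Sections~\ref{ss:renorm} and~\ref{ss:osc} use nothing about the sequence beyond \eqref{eq:sit}.

\subsection{Renormalized solutions}\label{ss:renorm}
As in \cite{NTW}, we exploit the fact that the spin drops out of the equation for $|\bm|$. For $b\in C^1([0,\infty))$ with $|b'(r)|\le Cr$, define the continuous function
\[
R_b(\bm,\bh)=\frac1\tau\,b'(|\bm|)\Big(\frac{\bm}{|\bm|}\cdot\M(\bh)-|\bm|\Big),\qquad R_b(0,\bh)=0 .
\]

\begin{lemma}\label{lem:renorm}
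Let $(\bm,\bh)$ solve the magnetic subsystem driven by some $\bu\in L^2(0,T;\V)$ and $\bw\in L^2(Q)$. Then $\bm,\bh\in C([0,T];L^2(\dom))$, and for every $t$,
\begin{gather}
|\bm^\sharp(t)|\le|\bm_0|+\frac{\kappa_0}\tau\int_0^t|\bh^\sharp|\,ds\quad\text{a.e.\ in }\dom,\label{eq:modulus}\\
\norm{\bm(t)}^2=\norm{\bm_0}^2+\frac2\tau\int_0^t(\bm,\M(\bh)-\bm)\,ds.\label{eq:L2}
\end{gather}
If $b$ is as above and $b'$ has compact support, then $D_tb(|\bm|)=R_b(\bm,\bh)$ with datum $b(|\bm_0|)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}(b), $\bm^\sharp$ solves an ordinary differential equation for a.e.\ $x$. Since $\bm\cdot(\bw\times\bm)=0$, the chain rule gives $\frac d{dt}b(|\bm^\sharp|)=R_b(\bm,\bh)^\sharp$ and $\frac d{dt}|\bm^\sharp|\le\kappa_0\tau^{-1}|\bh^\sharp|$. The second relation yields \eqref{eq:modulus}. The first yields \eqref{eq:L2} for $b(r)=r^2$, and the last assertion by Lemma~\ref{lem:flow}(b). Finally, $\bm$ is weakly continuous and has a continuous norm, so it is strongly continuous, and then so is $\bh$.
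\end{proof}

\begin{lemma}\label{lem:equi}
Under \eqref{eq:sit}, the sequences $|\bm_n|^2$ and $|\bh_n|^2$ are equi-integrable on $Q$.
\end{lemma}

\begin{proof}
The norm $N_\delta$ is invariant under the flow of $\bu_n$. Hence \eqref{eq:modulus} implies
\[
\sup_nN_\delta(\bm_n(t))\le\sup_nN_\delta(\bm_{0,n})+\frac{\kappa_0}\tau\int_0^t\sup_nN_\delta(\bh_n(s))\,ds .
\]
Let $\delta\to0$. We have $\ell(\bm_{0,n})=0$, and $\ell(\bh_n(s))\le\ell(\bm_n(s))$ by Lemma~\ref{lem:conc}. Dominated convergence gives $\ell(\bm_n(t))\le\kappa_0\tau^{-1}\int_0^t\ell(\bm_n(s))\,ds$. By Gr\"onwall's inequality, $\ell(\bm_n(t))=\ell(\bh_n(t))=0$ for all $t$. Thus $\sup_n\int_{\{|\bm_n(t)|>K\}}|\bm_n(t)|^2\,dx\to0$ as $K\to\infty$, boundedly in $t$, and likewise for $\bh_n$. Integration in $t$ finishes the proof.
\end{proof}

It follows that $\bS_n$ and $\bw_n\times\bm_n$ are equi-integrable as well. From now on, $D_t$ and $\sharp$ refer to the limit velocity $\bu$. Because $\bu_n$ converges strongly, the magnetization equation passes to the limit in the form
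\begin{equation}\label{eq:mean}
D_t\bm=\av{\bw_n\times\bm_n}-\frac1\tau\big(\bm-\av{\M(\bh_n)}\big)\qquad\text{with datum }\bm_0 .
\end{equation}
In the same way, $D_t\av{b(|\bm_n|)}=\av{R_b(\bm_n,\bh_n)}$ with datum $b(|\bm_0|)$ whenever $b'$ has compact support. By Lemma~\ref{lem:flow}(b),
\begin{equation}\label{eq:moments}
\av{b(|\bm_n|)}^\sharp(t)=b(|\bm_0|)+\int_0^t\av{R_b(\bm_n,\bh_n)}^\sharp\,ds\qquad\text{a.e.\ in }Q.
\end{equation}
This identity extends to every $b\in C^1$ with $|b'(r)|\le Cr$. Indeed, multiply $b'$ by a cutoff and remove the cutoff by dominated convergence, using $\av{|\bm_n|^2+|\bh_n|^2}\in L^1(Q)$.

\subsection{Oscillations of the magnetization}\label{ss:osc}
We have $\tm=\bm_n-\bm$, $\tH=\bh_n-\bh$ and $\tw=\bw_n-\bw$. For a path starting at $x$, define
\[
y(t)=\av{|\tm|^2}^\sharp(t,x),\qquad W(t)=\av{|\tw|^2}^\sharp(t,x),\qquad\Sigma(t)=\av{|\tS|^2}^\sharp(t,x),\qquad y^*(t)=\sup_{s\le t}y(s).
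\]
At this point $\Sigma$ is not known to be finite. We write $C_x$ for finite constants that may depend on the path, but not on $t$ or $\eps$. No integrability of $C_x$ with respect to $x$ will be needed.

\begin{lemma}[Reverse H\"older inequality]\label{lem:key}
Assume \eqref{eq:sit}. For a.e.\ $x$, the path $\bm^\sharp(\cdot,x)$ is bounded, $y$ is absolutely continuous with $y(0)=0$, and for a.e.\ $t$,
\begin{gather}
y'\le C_x\big(y+|\av{\tw\times\tm}^\sharp|\big),\label{eq:var}\\
\av{|\tm|^4+|\tH|^4}^\sharp\le C_x\,y^*,\label{eq:reverse}\\
\Sigma\le C_x\big(1+|\bh^\sharp|^2\big)\,y^*.\label{eq:stress}
\end{gather}
\end{lemma}

\begin{proof}
The field $\tH$ is a gradient and $\Div(\tm+\tH)=0$, so $-\Delta\tH=\nabla\Div\tm$. By Lemmas~\ref{lem:ell} and~\ref{lem:equi},
\begin{equation}\label{eq:hm}
\av{\Psi(|\tH|)}\le C\av{\Psi(|\tm|)}\quad\text{a.e.\ in }Q,\qquad\text{for }\Psi=s^2,\ \Psi_\eps,\ s^4 .
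\end{equation}
We use \eqref{eq:moments} for $b(r)=r^2$ and for the countably many functions $b(r)=\Psi_\eps((r-K)_+)$ with $K,1/\eps\in\N$. For a.e.\ $x$, these identities, the inequalities \eqref{eq:hm}, and the integrated form of \eqref{eq:mean} hold along the path for a.e.\ $t$, and $\av{|Z_n|^2}^\sharp(\cdot,x)\in L^1(0,T)$. Fix such an $x$ and drop the symbol $\sharp$. Then $\bm$ is absolutely continuous in $t$, and we choose $K\in\N$ with $K\ge\max_{t\le T}|\bm(t)|$.

\emph{Step 1: The variance.} The function $y=\av{|\bm_n|^2}-|\bm|^2$ is absolutely continuous and vanishes at $t=0$. Subtract the scalar product of \eqref{eq:mean} with $\bm$ from the equation for $\frac12\av{|\bm_n|^2}$. Since $\av{\bw_n\times\bm_n}=\bw\times\bm+\av{\tw\times\tm}$ and $\av{\tm}=0$, the result is
\[
\frac12y'=-\bm\cdot\av{\tw\times\tm}+\frac1\tau\av{\tm\cdot(\M(\bh_n)-\M(\bh))}-\frac y\tau .
\]
Now (H2) and \eqref{eq:hm} give \eqref{eq:var}.

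\emph{Step 2: The fourth moment.} Let $r_n=(|\bm_n|-K)_+$ and $z=\av{\Psi_\eps(r_n)}$. The choice of $K$ ensures that $z(0)=0$ and
\[
r_n\le|\tm|\le r_n+2K .
\]
If $r_n\le2K$, then $|\tm|\le4K$; otherwise $|\tm|\le2r_n$. Therefore
\begin{equation}\label{eq:split}
\av{\Psi_\eps(|\tm|)}\le16K^2y+16z .
\end{equation}
By \eqref{eq:moments} and (H2),
\[
z'\le\frac{\kappa_0}\tau\,|\bh|\,\av{\Psi_\eps'(r_n)}+\frac{\kappa_0}\tau\,\av{\Psi_\eps'(r_n)|\tH|}.
\]
The first bracket is at most $2y+2z$, by \eqref{eq:Psi} and $r_n\le|\tm|$. The second is at most $4z+4\av{\Psi_\eps(|\tH|)}$, which is bounded by $C(K^2y+z)$ in view of \eqref{eq:hm} and \eqref{eq:split}. Hence
\[
z'\le CK^2(1+|\bh|)(y+z),
\]
with $C$ independent of $\eps$. As $|\bh|$ is integrable along the path, Gr\"onwall's inequality gives $z\le C_xy^*$. Insert this in \eqref{eq:split} and let $\eps\to0$. Monotone convergence and \eqref{eq:hm} yield \eqref{eq:reverse}.

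\emph{Step 3: The stress.} Put $\bS=\bh\otimes(\bm+\bh)$. Then
\[
|\bS_n-\bS|\le C(|\bm|+|\bh|)(|\tm|+|\tH|)+C(|\tm|^2+|\tH|^2).
\]
The mean minimizes the mean square deviation, so $\Sigma\le\av{|\bS_n-\bS|^2}$. Thus \eqref{eq:stress} follows from \eqref{eq:hm} and \eqref{eq:reverse}.
\end{proof}

\begin{proposition}\label{prop:crit}
Assume \eqref{eq:sit} and one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bw_n$ is bounded in $L^2(0,T;H^1(\dom))$;
\item for a.e.\ $x$, $\int_0^tW\,ds\le C_x\int_0^t\Sigma\,ds$ for all $t\in[0,T]$.
\end{enumerate}
Then $(\bm_n,\bh_n)\to(\bm,\bh)$ in $C([0,T];L^2(\dom))$, and the limit solves the magnetic subsystem driven by $(\bu,\bw)$. In case \textup{(b)}, $W=\Sigma=0$ a.e.
\end{proposition}

\begin{proof}
In case (a), $\tm\to0$ in $C([0,T];H^{-1}(\dom))$. For $\psi\in C_c^\infty(Q)$, the fields $\psi\times\tw$ are bounded in $L^2(0,T;H^1_0(\dom))$. Hence $\int_Q\psi\cdot(\tw\times\tm)\to0$, that is, $\av{\tw\times\tm}=0$. Then \eqref{eq:var} gives $y=0$.

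In case (b), we have $|\av{\tw\times\tm}^\sharp|\le W+y$. By \eqref{eq:var} and \eqref{eq:stress},
\[
y^*(t)\le C_x\int_0^t(y+\Sigma)\,ds\le C_x\int_0^t\big(1+|\bh^\sharp|^2\big)y^*\,ds .
\]
Since $\bh^\sharp(\cdot,x)\in L^2(0,T)$, again $y=0$. It follows that $\Sigma=0$ and $W=0$.

In both cases $\bm_n\to\bm$ in measure, and hence in $L^2(Q)$ by Lemma~\ref{lem:equi}. Then $\bh_n\to\bh$ in $L^2(Q)$, and \eqref{eq:mean} becomes the magnetization equation. Identity \eqref{eq:L2} now holds for $\bm$ as well as for $\bm_n$, so $\norm{\bm_n(t)}\to\norm{\bm(t)}$ uniformly in $t$. Also $(\bm_n(t)-\bm(t),\bm(t))\to0$ uniformly, because $\bm([0,T])$ is compact in $L^2(\dom)$. Therefore $\bm_n\to\bm$ in $C([0,T];L^2(\dom))$, and the same follows for $\bh_n$.
\end{proof}

\subsection{Passing to the limit in the approximating sequence}
It remains to verify condition (b) when the spin viscosity tends to zero. The torque $\bm_n\times\bh_n$ is only integrable, so we cannot test the spin equation with $\bw_n$. We use slowly varying truncations instead, a device from the theory of elliptic systems with measure data (cf.\ \cite{DHM}).

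\begin{lemma}\label{lem:spin}
Let $\sol_n$ be as in Theorem~\ref{thm:limit} with $c_1=0$, and assume \eqref{eq:sit}. With $\gamma=\nu_r/(\nu+\nu_r)<1$, we have
\begin{equation}\label{eq:vort}
\av{|\tO|^2}\le4\gamma\av{|\tw|^2}+C\av{|\tS|^2}\qquad\text{a.e.\ in }Q,
\end{equation}
and condition \textup{(b)} of Proposition~\ref{prop:crit} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: The vorticity.} Taking $\psi_1$ to be a curl in \eqref{eq:weaku}, we get
\[
\partial_t\bo_n-(\nu+\nu_r)\Delta\bo_n=\Curl\Curl(2\nu_r\bw_n)+\Curl\Div(\mu_0\bS_n-\bu_n\otimes\bu_n)\qquad\text{in }\mathcal D'(Q).
\]
Subtract the weak limit of this equation, and apply Lemma~\ref{lem:par} with $a=\nu+\nu_r$, $F_n=2\nu_r\tw$ and $G_n=\mu_0\tS-(\bu_n\otimes\bu_n-\bu\otimes\bu)$. Since $\bu_n$ converges strongly, $\av{|G_n|^2}=\mu_0^2\av{|\tS|^2}$. Since $4\nu_r^2/(\gamma a^2)=4\gamma$, we obtain \eqref{eq:vort}.

\emph{Step 2: Renormalization of the spin equation.} Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,0]$, $\eta=0$ on $[2,\infty)$ and $|\eta'|\le1$. For $k\in\N$ let
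\[
\theta_k(r)=\eta\Big(\frac{\log r}k\Big),\qquad B_k(\bw)=\int_0^{|\bw|}\theta_k(r)\,r\,dr,\qquad T_k(\bw)=\nabla B_k(\bw)=\theta_k(|\bw|)\,\bw .
\]
Then $T_k$ is smooth with compact support, $r|\theta_k'(r)|\le1/k$, and $\theta_k\uparrow1$ as $k\to\infty$. For $\phi\in C_c^\infty([0,T)\times\dom)$ we claim that
\begin{multline}\label{eq:renw}
-j_n\int_QB_k(\bw_n)(\partial_t\phi+\bu_n\cdot\nabla\phi)-j_n\int_\dom B_k(\bw_{0,n})\phi(0)\\
=\int_Q\phi\,T_k(\bw_n)\cdot\bff_n-\int_Q\Big[c_{1,n}\nabla\bw_n:\nabla\big(\phi T_k(\bw_n)\big)+c_{2,n}\Div\bw_n\,\Div\big(\phi T_k(\bw_n)\big)\Big].
\end{multline}
If $c_{1,n}=0<j_n$, this follows from Lemma~\ref{lem:flow}(b) and the chain rule along the flow of $\bu_n$. If $c_{1,n}=j_n=0$, then $\bff_n=0$ and there is nothing to prove. If $c_{1,n}>0$, mollify the spin equation in $x$, multiply by $\phi T_k(\bw_n*\rho_\eps)$, and integrate. We may let $\eps\to0$, because $(\bu_n\cdot\nabla)\bw_n$ and $\bff_n$ belong to $L^1(Q)$, while $T_k(\bw_n*\rho_\eps)$ converges in $L^2(0,T;H^1(\dom))$ and boundedly a.e.

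Now let $0\le\phi\le1$. The matrix $\nabla(T_k(\bw_n))-\theta_k(|\bw_n|)\nabla\bw_n$ has rank at most one and norm at most $|\nabla\bw_n|/k$. Also $|\Div\bw_n|\le2|\nabla\bw_n|$. Discarding the terms of favorable sign, we see that the viscous terms contribute at most
\[
\frac{1+2\Lambda}k\,c_{1,n}\norm{\nabla\bw_n}_{L^2(Q)}^2+C(k,\phi,\Lambda)\,c_{1,n}\norm{\nabla\bw_n}_{L^2(Q)}\le\frac Ck+C(k,\phi,\Lambda)\sqrt{c_{1,n}}
\]
to the right side of \eqref{eq:renw}. Here we used \eqref{eq:bounds}, and the first constant $C$ is independent of $k$ and $\phi$. The sequence $\bff_n$ is equi-integrable by Lemma~\ref{lem:equi}. So the limit $n\to\infty$ gives \eqref{eq:subsol} with $f=j\av{B_k(\bw_n)}$, $f_0=jB_k(\bw_0)$, $g=\av{T_k(\bw_n)\cdot\bff_n}$ and $\varrho=C/k$. By Lemma~\ref{lem:flow}(a), for a.e.\ $t$ and all $k$,
\begin{equation}\label{eq:k}
\int_\dom\Big(j\av{B_k(\bw_n)}^\sharp(t)-jB_k(\bw_0)-\int_0^t\av{T_k(\bw_n)\cdot\bff_n}^\sharp\,ds\Big)_+dx\le\frac Ck .
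\end{equation}

\emph{Step 3: Removing the truncation.} Along a.e.\ path, Lemma~\ref{lem:key} gives
\[
\av{|\bm_n|^2|\bh_n|^2}\le2|\bh|^2\av{|\bm_n|^2}+\av{|\bm_n|^4+|\tH|^4}\le C_x(1+|\bh|^2).
\]
Hence $\av{|\bw_n|^2+|\bff_n|^2}^\sharp(\cdot,x)\in L^1(0,T)$ for a.e.\ $x$. We let $k\to\infty$ in \eqref{eq:k}, using dominated convergence on each path and Fatou's lemma in $x$:
\[
\frac j2\av{|\bw_n|^2}^\sharp(t)\le\frac j2|\bw_0|^2+\int_0^t\av{\bw_n\cdot\bff_n}^\sharp\,ds\qquad\text{a.e.\ in }Q.
\]
On the other hand, the limit of \eqref{eq:weakw} is $D_t(j\bw)=\av{\bff_n}$ with datum $j\bw_0$. It implies
\[
\frac j2|\bw^\sharp(t)|^2=\frac j2|\bw_0|^2+\int_0^t(\bw\cdot\av{\bff_n})^\sharp\,ds .
\]
For $j>0$ this follows from Lemma~\ref{lem:flow}(b), and for $j=0$ from $\av{\bff_n}=0$. Subtracting the two relations, we find
\begin{equation}\label{eq:spinvar}
0\le\frac j2W(t)\le\int_0^t\av{\tw\cdot\tf}^\sharp\,ds\qquad\text{a.e.\ in }Q.
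\end{equation}

\emph{Step 4: Absorption.} The fluctuation of $\bm_n\times\bh_n$ is bounded by $C|\tS|$. By Young's inequality and \eqref{eq:vort},
\begin{align*}
\av{\tw\cdot\tf}^\sharp&\le\Big(2\nu_rW+\frac{\nu_r}2\av{|\tO|^2}^\sharp\Big)-4\nu_rW+\big(\nu_r(1-\gamma)W+C\Sigma\big)\\
&\le-\nu_r(1-\gamma)W+C\Sigma .
\end{align*}
Together with \eqref{eq:spinvar}, this gives $\int_0^tW\le C\int_0^t\Sigma$ for a.e.\ $t$, and by continuity for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Section~\ref{ss:energy} we may assume \eqref{eq:sit}. If $c_1>0$, then \eqref{eq:bounds} gives condition (a) of Proposition~\ref{prop:crit}, and $\bw_n\weak\bw$ in $L^2(0,T;H^1_0(\dom))$. If $c_1=0$, then Lemma~\ref{lem:spin} gives condition (b). In both cases $(\bm_n,\bh_n)$ converges in $C([0,T];L^2(\dom))$ to a solution of the magnetic subsystem.

Consequently $\bS_n\to\bS$ and $\bm_n\times\bh_n\to\bm\times\bh$ in $L^1(Q)$. The convective terms converge because $\bu_n\to\bu$ in $L^2(Q)$. If $c_1=0$, the viscous terms in \eqref{eq:weakw} are $O(\sqrt{c_{1,n}})$. So \eqref{eq:weaku} and \eqref{eq:weakw} hold in the limit. In \eqref{eq:energy} the magnetic terms and the right side converge for every $t$. The remaining terms are weakly lower semicontinuous, and those whose coefficients tend to zero are nonnegative and can be dropped. Hence the limit is a weak solution.

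Finally, if $c_1=0$, then $W=\Sigma=0$ and \eqref{eq:vort} show that $\bw_n$ and $\bo_n$ converge in measure. Being bounded in $L^2(Q)$, they converge in $L^q(Q)$ for $q<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:galerkin} provides weak solutions with the coefficients \eqref{eq:approx} and the given data. We have $c_{2,n}\le\Lambda c_{1,n}$, with $\Lambda=c_2/c_1$ if $c_1>0$ and $\Lambda=0$ otherwise. Now apply Theorem~\ref{thm:limit}.
\end{proof}

\section{Convergence to the Shliomis model}\label{S4}

\begin{definition}[Weak solution of the Shliomis model]\label{def:shl}
We call $(\bu,\bm,\bh)$ a weak solution of \eqref{eq:S} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\bu\in C_w\cap L^2(0,T;\V)$ and $\beta\,\bm\times\bh\in L^2(Q)$.
\item $(\bm,\bh)$ solves the magnetic subsystem driven by $\bu$ and $\bw:=\frac12\Curl\bu+\beta\,\bm\times\bh$.
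\item For all solenoidal $\psi\in C_c^\infty([0,T)\times\dom)$,
\begin{equation}\label{eq:weakS}
\int_Q\Big[\bu\cdot D_t\psi-\nu\nabla\bu:\nabla\psi+\frac{\mu_0}2(\bm\times\bh)\cdot\Curl\psi-\mu_0\bS:\nabla\psi\Big]+(\bu_0,\psi(0))=0 .
\end{equation}
\item Inequality \eqref{eq:energy} holds for every $t$, with $j=c_1=c_2=0$ and with $\mu_0\beta|\bm\times\bh|^2$ in place of $\nu_r|\Curl\bu-2\bw|^2$.
\end{enumerate}
\end{definition}

Condition (ii) is the weak form of the second equation in \eqref{eq:S}, since $(\bm\times\bh)\times\bm=-\bm\times(\bm\times\bh)$.

\begin{proof}[Proof of Theorem~\ref{thm:shliomis}]
Let $\beta>0$ and $\nu_r=\mu_0/(4\beta)$. Consider any weak solution of \eqref{eq:R} with $j=c_1=c_2=0$. Equation \eqref{eq:weakw} says that $\bff=0$, that is, $\bw=\frac12\Curl\bu+\beta\,\bm\times\bh$ a.e. Hence $\bm\times\bh\in L^2(Q)$ and $\nu_r|\Curl\bu-2\bw|^2=\mu_0\beta|\bm\times\bh|^2$. Insert the formula for $\bw$ in \eqref{eq:weaku} and use $(\Curl\bu,\Curl\psi)=(\nabla\bu,\nabla\psi)$. The result is \eqref{eq:weakS}. By Theorems~\ref{thm:main} and~\ref{thm:limit}, this proves all assertions for $\beta>0$.

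For $\beta=0$, take solutions with $\beta_n=1/n$ and the given data, and put $\bw_n=\frac12\bo_n+\beta_n\bm_n\times\bh_n$. The energy inequality gives $\norm{\beta_n\bm_n\times\bh_n}_{L^2(Q)}\le C\sqrt{\beta_n}$. The argument of Section~\ref{ss:energy} therefore yields \eqref{eq:sit} with $\bw=\frac12\Curl\bu$, and $\av{|\tw|^2}=\frac14\av{|\tO|^2}$. By \eqref{eq:weakS},
\[
\partial_t\bo_n-\nu\Delta\bo_n=\frac{\mu_0}2\Curl\Curl(\bm_n\times\bh_n)+\Curl\Div(\mu_0\bS_n-\bu_n\otimes\bu_n).
\]
We subtract the weak limit and apply Lemma~\ref{lem:par} with $a=\nu$ and $\gamma=\frac12$. This gives $\av{|\tO|^2}\le C\av{|\tS|^2}$, so condition (b) of Proposition~\ref{prop:crit} holds. We then pass to the limit in \eqref{eq:weakS} and in the energy inequality as in the proof of Theorem~\ref{thm:limit}.
\end{proof}

\appendix

\section{Pointwise inequalities for Young measures}\label{A}
We use three elementary facts. First, if $\mathcal A$ is one of the differential operators in Lemmas~\ref{lem:ell} and~\ref{lem:par} and $\phi\in C_c^\infty(Q)$, then
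\[
\mathcal A(\phi v)-\phi\mathcal Av=g^0+\sum_{i=1}^d\partial_{x_i}g^i,
\]
where each $g^i$ is linear in $v$ with coefficients in $C_c^\infty(Q)$. Second, convolution with a locally integrable kernel is compact on $L^p$ of a bounded set for $1\le p<\infty$, since it is a norm limit of convolutions with smooth kernels. Third, an inequality between measurable functions $Q\to[0,\infty]$ holds a.e.\ if it holds after integration over every compact set $A\subset Q$.

\begin{proof}[Proof of Lemma~\ref{lem:ell}]
By monotone convergence it suffices to treat $\Psi(s)=s^2$ and $\Psi=\Psi_\eps$. For these functions,
\begin{equation}\label{eq:modular}
\int_{\R^d}\Psi(|\PG_0f|)\,dx\le C\int_{\R^d}\Psi(|f|)\,dx,
\end{equation}
with $C$ independent of $\eps$. To see this for $\Psi_\eps$, note that $\Psi_\eps(s)$ is within a factor two of $\min(s^4,s^2/\eps)$. Split $f$ at the level $|f|=\eps^{-1/2}$, and use the $L^4$ bound of $\PG_0$ for the small part and the $L^2$ bound for the large part.

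Let $A\subset U\subset Q$, with $A$ compact and $U$ open. Choose $\phi\in C_c^\infty(U)$ with $0\le\phi\le1$ and $\phi=1$ on $A$. Convolving the equation for $\phi v_n$ with the fundamental solution $\Gamma$ of $-\Delta$ in $x$, we get
\[
\phi v_n=-\PG_0(\phi F_n)+r_n,\qquad r_n=\Gamma*g_n^0+\sum_i\partial_i\Gamma*g_n^i .
\]
Here $g_n^i(t)\weak0$ in $L^2(\dom)$ for each $t$, with a uniform bound. Hence $\norm{r_n(t)}\to0$ boundedly, and $r_n\to0$ in $L^2(Q)$. Since $\Psi(s+s')\le16(\Psi(s)+\Psi(s'))$ and $\Psi$ is bounded by a multiple of $s^2$, inequality \eqref{eq:modular} gives
\[
\int_A\Psi(|v_n|)\le C\int_U\Psi(|F_n|)+o(1).
\]
The sequence $\Psi(|F_n|)$ is equi-integrable, so $\int_A\av{\Psi(|v_n|)}\le C\int_U\av{\Psi(|F_n|)}$. Now let $|U\setminus A|\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:par}]
Let $\Gamma$ be the fundamental solution of $\partial_t-a\Delta$ on $\R^{1+d}$; both $\Gamma$ and $\nabla_x\Gamma$ are locally integrable. For an integrable pair $P=(F,G)$ with compact support, define
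\[
\mathcal TP=\Gamma*(\Curl\Curl F+\Curl\Div G),\qquad q(P)=a^{-2}\big(\gamma^{-1}|F|^2+(1-\gamma)^{-1}|G|^2\big).
\]
For $P\in L^2$, the Fourier transform satisfies $|\widehat{\mathcal TP}|\le a^{-1}(|\widehat F|+|\widehat G|)$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:plancherel}
\int_{\R^{1+d}}|\mathcal TP|^2\le\int_{\R^{1+d}}q(P).
\end{equation}
The kernel of $\mathcal T$ is smooth away from the origin and homogeneous of degree $-(d+2)$ under parabolic dilations. By Calder\'on--Zygmund theory (\cite{FR}, \cite[Chapter~I, \S5]{Stein}), $\mathcal T$ is of weak type $(1,1)$: for smooth $P$ we have $|\{|\mathcal TP|>s\}|\le C\norm{P}_{L^1}/s$. Mollification and Fatou's lemma extend this to every $P$ for which the distribution $\mathcal TP$ is a locally integrable function. For such $P$ and $M>0$, integration in $s$ gives
\begin{equation}\label{eq:weak11}
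\int_{\R^{1+d}}\min(|\mathcal TP|,M)^2\le CM\norm{P}_{L^1}.
\end{equation}

Put $P_n=(F_n,G_n)$, and fix a compact set $A\subset Q$ and $\delta>0$. By the Dunford--Pettis theorem, $P_n$ is equi-integrable. So we can choose $L>0$ and $\phi\in C_c^\infty(Q)$, with $0\le\phi\le1$ and $\phi=1$ on $A$, such that
\[
\sup_n\norm{\phi P_n-Y_n}_{L^1}\le\delta,\qquad\text{where }Y_n=\mathbf 1_A\,P_n\min(1,L/|P_n|).
\]
Convolving the equation for $\phi v_n$ with $\Gamma$, we get
\[
\phi v_n=\mathcal TY_n+\mathcal T(\phi P_n-Y_n)+r_n,\qquad r_n=\Gamma*g_n^0+\sum_i\partial_{x_i}\Gamma*g_n^i .
\]
Here $g_n^i\weak0$ in $L^1(Q)$, so $r_n\to0$ in $L^1(Q)$. The identity also shows that $\mathcal T(\phi P_n-Y_n)$ is locally integrable. By \eqref{eq:plancherel} and \eqref{eq:weak11},
\[
\norm{\min(|v_n|,M)}_{L^2(A)}\le\Big(\int_Aq(Y_n)\Big)^{1/2}+C\sqrt{M\delta}+\big(M\norm{r_n}_{L^1(Q)}\big)^{1/2}.
\]
The functions $q(Y_n)$ are uniformly bounded and do not exceed $q(P_n)$. Letting $n\to\infty$, we obtain
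\[
\Big(\int_A\av{\min(|v_n|,M)^2}\Big)^{1/2}\le\Big(\int_A\av{q(P_n)}\Big)^{1/2}+C\sqrt{M\delta}.
\]
Let $\delta\to0$ and then $M\to\infty$.
\end{proof}

\section{Weak solutions for positive inertia and spin viscosity}\label{B}
For smooth simply connected domains and the linear law, the next result is the theorem of \cite{NTW}. Our proof uses Proposition~\ref{prop:crit}(a) and does not depend on Theorems~\ref{thm:main} and~\ref{thm:limit}.

\begin{proposition}\label{prop:galerkin}
Assume \textup{(H1)--(H3)} and \eqref{eq:init}. If $j,c_1>0$ and $c_2\ge0$, then \eqref{eq:R}, \eqref{eq:bc} has a weak solution.
\end{proposition}

\begin{proof}
Choose increasing sequences of finite-dimensional spaces $\mathcal V_n,\mathcal W_n\subset C_c^\infty(\dom)$, the first consisting of solenoidal fields. We require their unions to be dense, in the $C^1(\overline\dom)$ norm, in the solenoidal test fields and in the spin test fields, respectively. Let $\bu_{0,n},\bw_{0,n}$ be the $L^2$ projections of the data, and let $\bm_{0,n}\in C_c^\infty(\dom)$ converge to $\bm_0$ in $L^2(\dom)$.

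Fix $n$. Let $\chi\in C_c^\infty(\dom)$ equal one near the supports of all elements of $\mathcal V_n$ and $\mathcal W_n$. Let $\mathcal X$ be the space of $f\in L^2(\dom)$ with $\chi f\in H^1(\R^d)$, normed by $\norm{f}+\norm{\chi f}_{H^1}$.

\emph{Step 1: The magnetic subsystem.} Given $(\bu,\bw)\in C([0,T];\mathcal V_n\times\mathcal W_n)$, let $U(t,s)$ be the solution operator of $D_t\bm=\bw\times\bm$. It acts by composition with a smooth volume-preserving diffeomorphism, followed by a smooth pointwise rotation, and both are trivial outside $\{\chi=1\}$. Hence $U(t,s)$ is an isometry of $L^2(\dom)$, strongly continuous in $(t,s,\bu,\bw)$, and it is bounded on $\mathcal X$ uniformly in $t$ and $s$. By (H2), Picard iteration for
\[
\bm(t)=U(t,0)\bm_{0,n}+\frac1\tau\int_0^tU(t,s)\big(\M(\bh)-\bm\big)(s)\,ds,\qquad\bh=\PG(\bh_a-\bm),
\]
converges in $C([0,T];L^2(\dom))$. By Gr\"onwall's inequality the solution is unique, depends continuously on $(\bu,\bw)$, and is bounded in this space independently of $(\bu,\bw)$.

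For any $\bm\in\mathcal X$, the field $\bh=\PG(\bh_a-\bm)$ satisfies
\[
\Curl(\chi\bh)=\nabla\chi\times\bh,\qquad\Div(\chi\bh)=\nabla\chi\cdot(\bm+\bh)-\Div(\chi\bm).
\]
Thus $\norm{\bh}_{\mathcal X}\le C(\norm{\bm}_{\mathcal X}+\norm{\bh_a})$. Difference quotients show that $\norm{\M(\bh)}_{\mathcal X}\le C\norm{\bh}_{\mathcal X}$. So the Picard iterates are bounded in $L^\infty(0,T;\mathcal X)$. It follows that $\bm,\bh\in L^\infty(0,T;\mathcal X)$ and $\partial_t\bm\in L^\infty(0,T;L^2(\dom))$, and \eqref{eq:Rm} holds a.e.

\emph{Step 2: A fixed point.} Freeze $\bS$ and $\bm\times\bh$ at the values given by Step~1, and solve the Galerkin equations for \eqref{eq:weaku} and \eqref{eq:weakw} in $\mathcal V_n\times\mathcal W_n$ with data $(\bu_{0,n},\bw_{0,n})$. Call the solution $(\hat\bu,\hat\bw)$. The frozen terms, tested with basis functions, are continuous in time and bounded independently of $(\bu,\bw)$. Testing with $(\hat\bu,\hat\bw)$ shows that the solution exists on $[0,T]$ and is bounded in $C^1([0,T];\mathcal V_n\times\mathcal W_n)$, again independently of $(\bu,\bw)$. The map $(\bu,\bw)\mapsto(\hat\bu,\hat\bw)$ is therefore continuous with relatively compact range. By Schauder's theorem it has a fixed point.

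\emph{Step 3: The energy identity.} At the fixed point, the Galerkin equations tested with $(\bu,\bw)$ give
\begin{multline*}
\frac12\frac d{dt}\big(\norm{\bu}^2+j\norm{\bw}^2\big)+\nu\norm{\nabla\bu}^2+c_1\norm{\nabla\bw}^2+c_2\norm{\Div\bw}^2+\nu_r\norm{\Curl\bu-2\bw}^2\\
=-\mu_0(\bS,\nabla\bu)+\mu_0(\bm\times\bh,\bw).
\end{multline*}
Near the support of $\bu$, the fields $\bm,\bh$ are in $H^1$ and $\nabla\bh$ is symmetric. By \eqref{eq:kelvin},
\[
((\bu\cdot\nabla)\bm,\bh)=-((\bm\cdot\nabla)\bh,\bu)=(\bS,\nabla\bu).
\]
Since $\partial_t\bh=\PG(\partial_t\bh_a-\partial_t\bm)$, we obtain
\[
\frac12\frac d{dt}\norm{\bh}^2=(\partial_t\bh_a,\bh)+(\bS,\nabla\bu)-(\bm\times\bh,\bw)+\frac1\tau(\bm-\M(\bh),\bh).
\]
Combining these identities with \eqref{eq:L2} gives \eqref{eq:energy} with equality.

\emph{Step 4: The limit $n\to\infty$.} The fixed points satisfy \eqref{eq:bounds}. The argument of Section~\ref{ss:energy}, with test fields from $\bigcup_k\mathcal V_k$ and $\bigcup_k\mathcal W_k$ in the first two equations, yields \eqref{eq:sit}. As $c_1>0$, Proposition~\ref{prop:crit}(a) applies. Hence $(\bm_n,\bh_n)$ converges in $C([0,T];L^2(\dom))$ to a solution of the magnetic subsystem. We pass to the limit in \eqref{eq:weaku} and \eqref{eq:weakw} for test functions with values in a fixed $\mathcal V_k$ or $\mathcal W_k$, and extend to all test functions by density. Inequality \eqref{eq:energy} follows by weak lower semicontinuity.
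\end{proof}

\end{document}
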